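\documentclass[a4paper]{amsart}
\usepackage{amssymb,booktabs,longtable}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{reminder}[theorem]{Reminder}
\numberwithin{equation}{theorem}

\def\KK{{\mathbb K}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\PP{{\mathbb P}}
\def\OO{{\mathcal O}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\mat}[1]{\left[\begin{smallmatrix}#1\end{smallmatrix}\right]}

\title[Terminal Fano toric complete intersections]{Terminal Fano toric complete intersections of arbitrary Picard number}
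\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hausen, Mauz and Wrobel classified the terminal Fano threefolds that are general toric complete intersections in a fake weighted projective space. We extend this to complete intersections of ample Cartier divisors with nef adjoint class in $\QQ$-factorial projective toric varieties of any dimension and any Picard number. Exactly 28 further families occur, nine of them singular. The proof needs no computer search.
\end{abstract}

\maketitle

\section{Introduction}

A general system of Laurent polynomials cuts out a subvariety of a torus, and the closure of this subvariety in a suitable toric variety is a non-degenerate complete intersection in the sense of Khovanskii~\cite{Kh}. Hausen, Mauz and Wrobel~\cite{HMW} expressed the discrepancies of such a variety by means of its anticanonical complex. With this tool they classified the terminal Fano threefolds whose ambient toric variety is $\QQ$-factorial of Picard number one, that is, a fake weighted projective space. Besides the eight toric ones, there are 42 families~\cite[Thm.~1.3]{HMW}.

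Subsequent classifications in fake weighted projective spaces concern Gorenstein Fano threefolds~\cite{HW} and Calabi--Yau varieties~\cite{Gh}. For higher Picard number there are results on smooth and on locally factorial fourfolds, with a bound either on the ambient dimension~\cite{CKP} or on the Picard number~\cite{HLM,BM}. In this article we extend the classification of terminal Fano threefolds from~\cite{HMW} without imposing a bound of either kind.

Let us fix the setting. Consider a $\QQ$-factorial projective toric variety $Z$ of dimension $n$ with Cox ring $\mathcal R(Z)$, and ample Cartier classes $L_1,\ldots,L_s$ on $Z$, where $1\le s<n$. The associated \emph{ample toric complete intersection} is the subvariety
$$
X \ = \ V(g_1,\ldots,g_s) \ \subseteq \ Z
$$
defined by general $g_k\in\mathcal R(Z)$ of degree $L_k$. In the language of~\cite{HMW}, it arises from a general Laurent system whose Newton polytopes have a common simplicial normal fan. The anticanonical class of $X$ is the restriction of the \emph{adjoint class}
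$$
A \ := \ -K_Z-L_1-\ldots-L_s .
$$
We call $X\subseteq Z$ \emph{determinantal} if $Z$ is a toric $\PP^s$-bundle over a toric variety $W$ and all $L_k$ have degree one on the fibers. Then $g_k=\sum h_{ki}T_i$ with the fiber coordinates $T_0,\ldots,T_s$, and the family is specified by $W$ together with the matrix of degrees $M_{ki}=\deg(h_{ki})\in\Cl(W)$. Our first result holds in every dimension.

\begin{theorem}\label{thm:structure}
Let $X\subseteq Z$ be an ample toric complete intersection of dimension~$d$ with at most canonical singularities and ample adjoint class. Then exactly one of the following holds.
\begin{enumerate}
\item[(i)] $X\subseteq Z$ is determinantal.
\item[(ii)] Any $s+1$ invariant prime divisors of $Z$ have a common point.
\end{enumerate}
In case (ii), $Z$ has Picard number one or $s\le d-2$. If $d\ge3$, then the Cox ring of $X$ is $\mathcal R(Z)/\langle g_1,\ldots,g_s\rangle$ precisely in case (ii).
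\end{theorem}

For the classification it suffices to assume that $A$ is nef. By Proposition~\ref{prop:nef}, this just says that the terminal Fano threefold $X$ inherits its nef cone from $Z$. In the situation of~\cite[Thm.~1.3]{HMW}, the $L_k$ and $A$ are automatically ample, so that theorem is the Picard number one case of the present problem. The following settles all other Picard numbers.

\begin{theorem}\label{thm:main}
Let $X\subseteq Z$ be an ample toric complete intersection with nef adjoint class. If $X$ is a terminal Fano threefold of Picard number at least two, then it belongs to exactly one of the 28 families below. Conversely, all these data define such threefolds.

Families 1 to 19 are determinantal. Here $X$ is the blow-up of $W$ along the smooth curve where $(h_{ki})$ drops rank.

{\upshape\renewcommand{\arraystretch}{1.45}
\begin{longtable}{rccccc}
\toprule
No. & $W$ & $(M_{ki})$ & $-K_X^3$ & $h^0(-K_X)$ & type\\
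\midrule
1 & $\PP^3$ & $[1\ \ 1]$ & 54 & 30 & 2-33\\
2 & $\PP^3$ & $[1\ \ 2]$ & 46 & 26 & 2-30\\
3 & $\PP^3$ & $[1\ \ 3]$ & 40 & 23 & 2-28\\
4 & $\PP^3$ & $[2\ \ 2]$ & 32 & 19 & 2-25\\
5 & $\PP^3$ & $[2\ \ 3]$ & 22 & 14 & 2-15\\
6 & $\PP^3$ & $[3\ \ 3]$ & 10 & 8 & 2-4\\
7 & $\PP^3$ & $\mat{1&1&1\\1&1&1}$ & 38 & 22 & 2-27\\
8 & $\PP^3$ & $\mat{1&1&2\\1&1&2}$ & 26 & 16 & 2-19\\
9 & $\PP^3$ & $\mat{1&1&1\\2&2&2}$ & 16 & 11 & 2-9\\
10 & $\PP^3$ & $\mat{1&1&1&1\\1&1&1&1\\1&1&1&1}$ & 20 & 13 & 2-12\\
\midrule
11 & $\PP(1,1,1,2)$ & $[2\ \ 2]$ & $81/2$ & 23 & $\frac12$\\
12 & $\PP(1,1,1,2)$ & $[2\ \ 4]$ & $53/2$ & 16 & $\frac12$\\
13 & $\PP(1,1,1,2)$ & $[4\ \ 4]$ & $13/2$ & 6 & $\frac12$\\
14 & $\PP(1,1,1,2)$ & $\mat{2&2&2\\2&2&2}$ & $25/2$ & 9 & $\frac12$\\
15 & $\PP(1,1,2,3)$ & $[6\ \ 6]$ & $19/6$ & 4 & $\frac12,\ \frac13$\\
\midrule
16 & $\PP^1\times\PP^2$ & $[(1,1)\ \ (1,1)]$ & 36 & 21 & 3-17\\
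17 & $\PP^1\times\PP^2$ & $[(1,1)\ \ (1,2)]$ & 28 & 17 & 3-11\\
18 & $\PP^1\times\PP^2$ & $[(1,2)\ \ (1,2)]$ & 18 & 12 & 3-3\\
19 & $(\PP^1)^3$ & $[(1,1,1)\ \ (1,1,1)]$ & 24 & 15 & 4-1\\
\bottomrule
\end{longtable}}

Families 20 to 28 are hypersurfaces with $\Cl(X)=\Cl(Z)=\ZZ^2$ and Cox ring $\KK[T_0,\ldots,T_5]/\langle g\rangle$. The columns of $Q$ are the degrees of the $T_i$, the degree of $g$ is~$L$, and the nef cone is the positive quadrant.

{\upshape\renewcommand{\arraystretch}{1.6}
\begin{longtable}{rcccccc}
\toprule
No. & $Q$ & $L$ & $-K_X$ & $-K_X^3$ & $h^0(-K_X)$ & type\\
\midrule
20 & $\mat{1&1&1&0&0&0\\0&0&0&1&1&1}$ & $(1,1)$ & $(2,2)$ & 48 & 27 & 2-32\\
21 & $\mat{1&1&1&0&0&0\\0&0&0&1&1&1}$ & $(1,2)$ & $(2,1)$ & 30 & 18 & 2-24\\
22 & $\mat{1&1&1&0&0&0\\0&0&0&1&1&1}$ & $(2,2)$ & $(1,1)$ & 12 & 9 & 2-6\\
\midrule
23 & $\mat{1&1&1&0&0&-1\\0&0&0&1&1&1}$ & $(1,1)$ & $(1,2)$ & 46 & 26 & 2-31\\
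24 & $\mat{1&1&1&0&0&-1\\0&0&0&1&1&1}$ & $(1,2)$ & $(1,1)$ & 18 & 12 & 2-11\\
25 & $\mat{1&1&2&0&0&-1\\0&0&0&1&1&1}$ & $(2,2)$ & $(1,1)$ & 11 & 8 & $2\times\frac12$\\
\midrule
26 & $\mat{1&1&2&0&0&-1\\0&0&-1&1&1&1}$ & $(2,1)$ & $(1,1)$ & 19 & 12 & $2\times\frac12$\\
27 & $\mat{1&1&3&0&0&-1\\0&0&-1&1&1&1}$ & $(3,1)$ & $(1,1)$ & $34/3$ & 8 & $2\times\frac13$\\
28 & $\mat{1&1&2&0&0&-1\\0&0&-1&1&1&2}$ & $(2,2)$ & $(1,1)$ & 7 & 5 & $6\times\frac12$\\
\bottomrule
\end{longtable}}

The last column gives the Mori--Mukai number if $X$ is smooth. Otherwise it lists the singular points, where $\frac1m$ abbreviates $\frac1m(1,1,-1)$.
\end{theorem}

\begin{corollary}
A terminal Fano threefold that is an ample toric complete intersection with nef adjoint class has Picard number at most four, and at most two if it is singular. Both bounds are attained.
\end{corollary}

We add some comments on the literature and on the hypotheses.

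\begin{remark}
The 19 smooth families appear in the classification of Mori and Mukai~\cite{MM}; see~\cite{CCGK} for presentations of smooth Fano threefolds as toric complete intersections. We do not claim that the singular families are individually new. The content of Theorem~\ref{thm:main} is that the list is complete.
\end{remark}

\begin{remark}
In~\cite[Sec.~4]{HMW}, the Cox ring of $X$ is computed under the assumption that the irrelevant locus in Cox's presentation of $Z$ has codimension at least $s+2$. This is condition~(ii) of Theorem~\ref{thm:structure}. For Fano $X$ it forces $A$ to be ample, by Reminder~\ref{rem:reid}. So the terminal Fano ample toric complete intersection threefolds satisfying it are those of Picard number one and Numbers 20 to 28.
\end{remark}

\begin{remark}
Positivity of $A$ is a customary requirement; for instance, $A$ is assumed to be ample in~\cite{CKP}. It cannot be omitted from Theorem~\ref{thm:main}: Example~\ref{ex:exotic} gives a terminal Fano ample toric hypersurface that is not in the list. We do not classify the cases where $A$ fails to be nef. Nor do we treat ambient varieties that are not $\QQ$-factorial; these host many further examples~\cite{BK}.
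\end{remark}

\tableofcontents

\section{Background on toric Mori theory}

We work over an algebraically closed field $\KK$ of characteristic zero and use~\cite{CLS} as a general reference. Let $Z$ be a $\QQ$-factorial projective toric variety with fan $\Sigma$ in $N=\ZZ^n$. Write $v_0,\ldots,v_{r-1}$ for the primitive ray generators, $D_i$ for the invariant prime divisors and $T_i$ for the variables of $\mathcal R(Z)$. The Picard number is $\rho(Z)=r-n$. We renumber the $v_i$ whenever convenient.

A set $\sigma$ of indices is a \emph{simplex} if the $v_i$, $i\in\sigma$, span a cone of $\Sigma$. A simplex is \emph{regular} if these vectors extend to a basis of $N$. It is \emph{canonical} if there is no lattice vector $\sum_{i\in\sigma}c_iv_i$ with $c_i\ge0$ and $0<\sum c_i<1$. It is \emph{terminal} if, in addition, the $v_i$ are the only such lattice vectors with $\sum c_i=1$.

\begin{reminder}\label{rem:terminal}
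A terminal simplex with two elements is regular. By the terminal lemma~\cite{MS}, an isolated cyclic quotient singularity $\frac1m(a_1,a_2,a_3)$ is terminal if and only if two of the $a_i$ add up to a multiple of $m$.
\end{reminder}

\begin{reminder}\label{rem:polytope}
For an ample Cartier class $L$, let $B(L)\subseteq\QQ^r$ be the set of all $x\ge0$ with $\sum x_iD_i\sim_\QQ L$. The \emph{lattice points} of its affine hull are the exponent vectors of the Laurent monomials of degree $L$. The difference of two lattice points is of the form $(\langle\chi,v_i\rangle)_i$ with an integral linear form $\chi$ on $N$. The polytope $B(L)$ is simple, and its vertices are lattice points $a(L,\sigma)$ indexed by the maximal simplices~$\sigma$, where
$$
a(L,\sigma)_i=0 \quad\Longleftrightarrow\quad i\in\sigma .
$$

Rational curve classes on $Z$ are identified with \emph{relations}, that is, vectors $R\in\QQ^r$ with $\sum R_iv_i=0$, via $D_i\cdot R=R_i$. Thus $-K_Z\cdot R=\sum R_i$, and $L\cdot R=\sum R_ix_i$ for any $x$ in the affine hull of $B(L)$. For a maximal simplex $\sigma$ and $j\notin\sigma$, let $R(\sigma,j)$ be the relation supported on $\sigma\cup\{j\}$ with $j$-th entry one. Then
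$$
L\cdot R(\sigma,j) \ = \ a(L,\sigma)_j \ \in \ \ZZ_{\ge1}.
$$
In particular, every ample class is positive on $R(\sigma,j)$.
\end{reminder}

\begin{definition}
Write a non-zero relation $R$ as
$$
\sum_{i\in I}b_iv_i \ = \ \sum_{j\in J}c_jv_j,
$$
where $b_i=R_i$ are the positive and $-c_j=R_j$ the negative entries. We call $R$ \emph{contractible} if $(I\cup J)\setminus\{i\}$ is a simplex for each $i\in I$. It is \emph{normalized} if the $b_i$ are integers with greatest common divisor one.
\end{definition}

The name is borrowed from Casagrande's related notion~\cite{Ca1}. If $R$ is contractible and $i\in I$, then $R=b_iR(\sigma,i)$ for any maximal simplex $\sigma\supseteq(I\cup J)\setminus\{i\}$. Hence, for every ample Cartier class $L$,
\begin{equation}\label{eq:div}
L\cdot R \ \in \ b_i\,\ZZ_{\ge1}\qquad\text{for all } i\in I.
\end{equation}

\begin{reminder}\label{rem:reid}
Let $R$ be \emph{extremal}, that is, let it span an extremal ray of the Mori cone. We use the following facts due to Reid~\cite{Re1}; see also~\cite[Sec.~15.4]{CLS}. The relation $R$ is contractible and $I$ is not a simplex. The contraction of $R$ maps $\bigcap_{j\in J}D_j$, which is $Z$ for $J=\emptyset$, onto a $\QQ$-factorial projective toric variety $Y$ with fibers of dimension $|I|-1$. The $k$-dimensional cones of the fan of $Y$ correspond to the $k$-element sets $\tau$ disjoint from $I\cup J$ such that $\tau\cup J$ is a simplex. For these $\tau$, all sets $(\tau\cup I\cup J)\setminus\{i\}$ with $i\in I$ are simplices.

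In particular, if $|I|\ge s+2$, then any intersection of $s$ ample divisors contains a curve whose class lies on the ray through $R$.
\end{reminder}

The next lemma resembles an observation on vertices at distance one from a facet that is familiar for reflexive polytopes; compare~\cite{Ca2}.

\begin{lemma}\label{lem:one}
If $L\cdot R(\sigma,j)=1$ for some ample Cartier class $L$, then $R=R(\sigma,j)$ is contractible.
\end{lemma}

\begin{proof}
On $B(L)$ we have $x_j=1-\sum_{i\in\sigma}R_ix_i$. Let $i\in\sigma$ with $R_i>0$. Along the edge starting at $a(L,\sigma)$ on which $x_i$ grows, $x_j$ strictly decreases. The other end of the edge is a lattice point and thus has $x_j=0$. So $(\sigma\cup\{j\})\setminus\{i\}$ is a simplex.
\end{proof}

\begin{lemma}\label{lem:bundle}
Let $R$ be a relation $v_0+\ldots+v_f=0$ with $L\cdot R=1$ for an ample Cartier class $L$. Then there is a toric $\PP^f$-bundle $\pi\colon Z\to W$ with fiber coordinates $T_0,\ldots,T_f$, and $R$ is the class of a line in a fiber. For $i=0,\ldots,f$, the class $L-D_i$ is the pullback of an ample Cartier class on $W$.
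\end{lemma}

\begin{proof}
Every vertex of $B(L)$ satisfies $x_0+\ldots+x_f=1$. So each maximal simplex $\sigma$ omits exactly one $i\in I=\{0,\ldots,f\}$, and $R=R(\sigma,i)$. By the proof of Lemma~\ref{lem:one}, the maximal simplices come in groups $\sigma_i=\tau\cup(I\setminus\{i\})$, $i\in I$.

For $i=1,\ldots,f$, the differences $a(L,\sigma_i)-a(L,\sigma_0)$ give integral linear forms that are dual to $v_1,\ldots,v_f$ and vanish on the $v_j$ with $j\in\tau$. Hence $N_0=\ZZ v_1+\ldots+\ZZ v_f$ has a complement in $N$ containing these $v_j$. Thus $N\to N/N_0$ defines a locally trivial $\PP^f$-bundle in which the $D_i$, $i\in I$, are the coordinate hyperplanes~\cite[Thm.~3.3.19]{CLS}.

The Cartier class $L-D_i$ is trivial on the fibers, hence a pullback. The section $W_i=\bigcap_{i'\in I\setminus\{i\}}D_{i'}$ is disjoint from $D_i$, so $L-D_i$ is ample on $W_i\cong W$.
\end{proof}

\section{Ample toric complete intersections}

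In this section we prove Theorem~\ref{thm:structure}. Throughout, $X\subseteq Z$ is an ample toric complete intersection of dimension $d=n-s$. For a relation $R$ we set $u_k:=L_k\cdot R$, so that
$$
A\cdot R \ = \ \sum_{i\in I}b_i-\sum_{j\in J}c_j-\sum_{k=1}^s u_k .
$$

\begin{reminder}\label{rem:hmw}
We take the following from~\cite[Cor.~1.2 and Sec.~4]{HMW}. The variety $X$ is normal and $-K_X=A|_X$. It intersects the torus orbits transversally and, the $L_k$ being ample, it meets exactly those of codimension at most $d$. It has at most terminal (canonical) singularities if and only if all simplices with at most $d$ elements are terminal (canonical). For $d\ge3$ we have $\Cl(X)=\Cl(Z)$ by~\cite{RS}. If moreover any $s+1$ indices form a simplex, then the Cox ring of $X$ is $\mathcal R(Z)/\langle g_1,\ldots,g_s\rangle$.
\end{reminder}

\begin{construction}\label{constr:det}
Let $X\subseteq Z$ be determinantal with projection $\pi\colon Z\to W$. By Lemma~\ref{lem:bundle}, we have $L_k-D_i=\pi^*M_{ki}$ with ample Cartier classes $M_{ki}$. Clearly, $M_{ki}-M_{k0}$ does not depend on $k$. Conversely, any $s\times(s+1)$ matrix of such classes on a $\QQ$-factorial projective toric variety $W$ arises from
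$$
Z=\PP\bigl(\OO(M_{10})\oplus\ldots\oplus\OO(M_{1s})\bigr),
\qquad
L_k=\OO(1)+\pi^*(M_{k0}-M_{10}).
$$
Let $\Delta_i\in\Cl(W)$ be the degree of the maximal minor of $(h_{ki})$ omitting the $i$-th column. It is a sum of $s$ ample Cartier classes, and
$$
A \ = \ D_i+\pi^*(-K_W-\Delta_i).
$$
Every invariant curve of $Z$ lies in a fiber or in one of the sections $W_i$. Hence $A$ is ample if and only if all $-K_W-\Delta_i$ are ample. By Reminder~\ref{rem:hmw}, $X$ is terminal if and only if $W$ is.

For a terminal threefold $W$, the general matrix $(h_{ki})$ drops rank, by one, along a smooth curve in the smooth locus of $W$, and $X\to W$ is the blow-up of this curve.
\end{construction}

The following is in the spirit of the length estimates of Fujino and Sato~\cite{Fu,FS}. It will matter that $R$ need not be extremal.

\begin{lemma}\label{lem:short}
Let $X$ have at most canonical singularities and let $R$ be a contractible relation with $A\cdot R>0$ and $|I|\le s+1$. Then $X\subseteq Z$ is determinantal, and $R$ is a multiple of the class of a line in a fiber.
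\end{lemma}

\begin{proof}
Normalize $R$ and set $b:=\max b_i$. By~\eqref{eq:div}, each $u_k$ is a multiple of each $b_i$. From
$$
sb \ \le \ \sum u_k \ < \ \sum b_i \ \le \ |I|\,b
$$
we obtain $|I|=s+1$ and $u_k=b$ for all $k$. Now $A\cdot R>0$ reads
$$
\sum_{i\in I}(b-b_i)+\sum_{j\in J}c_j \ < \ b .
$$
A proper divisor of $b$ is at most $b/2$, so at most one $b_i$ differs from $b$. As $R$ is normalized, we may assume $b_0=1$ and $b_1=\ldots=b_s=b$. Then $\sum c_j<1$.

The vector $\sum c_jv_j=\sum b_iv_i$ lies in $N$, and $J$ is a simplex with at most $n-s=d$ elements. So $J$ is canonical, which forces $J=\emptyset$. Since $v_0=-b(v_1+\ldots+v_s)$ is primitive, $b=1$. Lemma~\ref{lem:bundle} gives the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
In case~(i), the divisors $D_0,\ldots,D_s$ have no common point, so the two cases exclude each other.

Suppose that (ii) fails, and let $P$ be a set of at most $s+1$ indices that is not a simplex. As for Batyrev's primitive relations~\cite{Ba}, choose a maximal simplex $\sigma$ with
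$$
\sum_{j\in P}v_j-\sum_{i\in\sigma}\lambda_iv_i \ = \ 0,\qquad \lambda_i\ge0,
$$
and call this relation $R$. It is the sum of the $R(\sigma,j)$ over the non-empty set $P\setminus\sigma$. Hence the $u_k$ are integers with $u_k\ge|P\setminus\sigma|$, and
$$
0 \ < \ A\cdot R \ \le \ s+1-(u_1+\ldots+u_s).
$$
Thus all $u_k$ equal one and $R=R(\sigma,j)$ for a single $j$. By Lemma~\ref{lem:one}, $R$ is contractible. Its positive part $I$ is contained in $P$, so Lemma~\ref{lem:short} shows that (i) holds.

Assume (ii) and $r\ge n+2$. The fan $\Sigma$ is spanned by the faces of a simplicial $n$-polytope. By Radon's theorem, any $n+2$ of its vertices split into two sets whose convex hulls meet. Neither set spans a face, so both have at least $s+2$ elements. This gives $n+2\ge 2s+4$, that is, $s\le d-2$.

Let $d\ge3$. In case~(ii), the Cox ring is given by Reminder~\ref{rem:hmw}. In case~(i), the minor of degree $\Delta_i$ vanishes on $X\cap D_i$ but not on $X$. So $\pi^*\Delta_i-D_i$ is effective on~$X$. Being negative on the fibers of $\pi$, it is not the degree of a non-zero element of $\mathcal R(Z)$.
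\end{proof}

\section{Extremal relations in the terminal case}

From now on, $X\subseteq Z$ is an ample toric complete intersection that is a terminal Fano threefold. So $n=s+3$, the simplices with two elements are regular, and those with three elements are terminal. We first pass from nef to ample adjoint classes and then determine the extremal relations needed for the classification.

We use the existence theorem for degeneracy loci~\cite{FL} in the following form. Consider a homomorphism between direct sums of line bundles of ranks $e$ and $f$ on a projective variety $Y$, all of whose entries are sections of ample line bundles. If $\dim Y\ge(e-k)(f-k)$, then it has rank at most $k$ at some point.

\begin{proposition}\label{prop:nef}
The following are equivalent: $A$ is nef; $A$ is ample; the nef cones of $X$ and $Z$ coincide.
\end{proposition}

\begin{proof}
If the nef cones coincide, then $A$ is nef because $X$ is Fano.

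If $A$ is ample, then every extremal ray of $Z$ contains the class of a curve on $X$, and so the nef cones coincide. For $|I|\ge s+2$, such a curve exists by Reminder~\ref{rem:reid}. Otherwise Lemma~\ref{lem:short} applies, and $X$ contains a line over a point of $W$ where $(h_{ki})$ drops rank.

Now let $A$ be nef but not ample, and choose a normalized extremal relation $R$ with $A\cdot R=0$. As $A|_X$ is ample, no curve of $X$ is contracted by the contraction of $R$. In particular, $|I|\le s+1$. Set $b:=\max b_i$. By~\eqref{eq:div}, the equation $\sum b_i=\sum c_j+\sum u_k$ leaves three cases. In each of them we find a contracted curve on $X$, which is a contradiction.

\emph{Case 1: $|I|\le s$.} Then $|I|=s\ge2$, $J=\emptyset$, and all $b_i$ and $u_k$ equal one. By Lemma~\ref{lem:bundle}, $Z$ is a $\PP^{s-1}$-bundle over a fourfold, and $X$ is given by an $s\times s$ matrix with ample entries. Somewhere it has rank at most $s-2$, so $X$ contains a line in a fiber.

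\emph{Case 2: $|I|=s+1$ and some $u_k\ge2b$.} Then $J=\emptyset$, all $b_i$ equal one, and we may assume $(u_1,\ldots,u_s)=(1,\ldots,1,2)$. If $s\ge2$, then $Z$ is a $\PP^s$-bundle over a threefold. The $(s-1)\times(s+1)$ matrix of the linear equations has rank at most $s-2$ somewhere. There they cut out at least a plane in the fiber, on which $g_s$ vanishes along a curve.

If $s=1$, then $g_1=h_0T_0^2+h_1T_0T_1+h_2T_1^2$ with $h_i$ not depending on $T_0,T_1$. The degrees of the $h_i$ vanish on $R$ and thus are pullbacks of rational classes on the threefold $Y$. The class $L_1-2D_0$ is ample on $D_1$, which is finite over $Y$, so it comes from an ample class. The same holds for $L_1-2D_1$ and hence for their mean $\deg(h_1)$. Thus $h_0,h_1,h_2$ vanish on a common fiber, and this fiber lies on $X$.

\emph{Case 3: $|I|=s+1$ and all $u_k=b$.} Then all $b_i$ divide $b$ and $\sum(b-b_i)+\sum c_j=b$. If two of the $b_i$, say $b_0$ and $b_1$, are smaller than $b$, then both equal $b/2$, the others equal $b$, and $J=\emptyset$. So $b=2$ and $v_0+v_1\in2N$. This is impossible, as $|I|\ge3$ makes $\{0,1\}$ a simplex.

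Hence we may assume $b_0=1$ and $b_1=\ldots=b_s=b$, which gives $\sum c_j=1$. Since $|J|\le3$, the simplex $J$ is terminal, so $J=\{j\}$. Then $v_j-v_0\in bN$, and regularity of $\{0,j\}$ yields $b=1$. The images of the $v_i$, $i\in I$, in $N/\ZZ v_j$ are primitive and add up to zero. By Lemma~\ref{lem:bundle}, $D_j$ is a $\PP^s$-bundle over a surface. The $s\times(s+1)$ matrix defining $X\cap D_j$ drops rank somewhere, so again $X$ contains a line in a fiber.
\end{proof}

For the rest of the section, let $s=1$, write $L=L_1$, and assume that $A$ is ample. We fix a normalized extremal relation $R$ with $I=\{0,1,2\}$ and set $u:=L\cdot R$ and $l_i:=u/b_i\in\ZZ_{\ge1}$.

\begin{lemma}\label{lem:fiber}
If $J=\emptyset$, then $R$ is $v_0+v_1+v_2=0$ and $u\in\{1,2\}$.
\end{lemma}

\begin{proof}
As $\{0,1\}$ is regular, $b_2$ divides $b_0$ and $b_1$, hence $b_2=1$. Likewise $b_0=b_1=1$. Finally, $3-u=A\cdot R>0$.
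\end{proof}

Let $J\ne\emptyset$. By Reminder~\ref{rem:reid}, we can write $R$ as
$$
b_0v_0+b_1v_1+b_2v_2 \ = \ c_1w_1+c_2w_2,\qquad c_1>0,\quad c_2\ge0,
$$
with ray generators $w_1,w_2$ that span a maximal cone together with any two of $v_0,v_1,v_2$. If $|J|=1$, then $Y=\PP^1$, and either of its two rays may serve for $w_2$. The $c_\nu$ are integers, because $w_1,w_2$ span a regular cone.

We denote the coordinates on $B(L)$ belonging to these five vectors by $(x_0,x_1,x_2;y_1,y_2)$. The three maximal cones give the vertices
$$
p_0=(l_0,0,0;0,0),\qquad p_1=(0,l_1,0;0,0),\qquad p_2=(0,0,l_2;0,0).
$$
The third step of the next proof is close to the description of three-dimensional terminal toric flips; compare~\cite{FSTU}.

\begin{lemma}\label{lem:birational}
After renumbering $v_0,v_1,v_2$, the vectors $v_1,v_2,w_1,w_2$ form a basis of $N$, and $R$ is
$$
v_0+mv_1+bv_2 \ = \ c_1w_1+c_2w_2,\qquad m\mid b,\quad u=b,\quad c_1+c_2\le m .
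$$
If $c_2=0$, then $m=c_1=1$.
\end{lemma}

\begin{proof}
\emph{Step 1: some $l_i$ equals one.} We have $u=\lcm(l_0,l_1,l_2)$ and
$$
b_0+b_1+b_2-u \ > \ c_1+c_2 \ \ge \ 1 .
$$
In particular, $\sum 1/l_i>1$. If all $l_i\ge2$, then up to order $(l_0,l_1,l_2)$ is one of $(2,2,l)$, $(2,3,3)$, $(2,3,4)$, $(2,3,5)$. The left hand side equals one, except for $(2,2,l)$ with odd $l\ge3$, where it equals two. In that case $R$ is $l(v_0+v_1)+2v_2=w_1$, contradicting regularity of the cone spanned by $v_2,w_1$. So we may assume $l_2=1$, and we set $b:=b_2=u$.

\emph{Step 2: the lattice.} Write the images of $v_0,v_1$ in $\bar N=N/(\ZZ w_1+\ZZ w_2)$ as $m_0e_0$ and $m_1e_1$ with primitive $e_i$. We may assume $m_0\ge m_1\ge1$. The integral linear form given by $p_2-p_0$ vanishes on $v_1,w_1,w_2$ and takes the value one on $v_2$. So $e_1,\bar v_2$ is a basis of $\bar N$, and likewise $e_0,\bar v_2$ is a basis.

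Reading $R$ in $\bar N/\ZZ\bar v_2$ gives $b_0m_0=b_1m_1$. Reading it in $\bar N$ then shows that $\ell:=b/(b_0m_0)$ is an integer. With $\gamma_\nu:=c_\nu/(b_0m_0)$, the relation and the inequality $A\cdot R>0$ become
$$
\frac{v_0}{m_0}+\frac{v_1}{m_1}+\ell v_2=\gamma_1w_1+\gamma_2w_2,
\qquad
\gamma_1+\gamma_2<\theta:=\frac1{m_0}+\frac1{m_1}.
$$

\emph{Step 3: $m_1=1$.} Suppose $m_1\ge2$. There are congruences
$$
v_0\equiv\alpha_1w_1+\alpha_2w_2 \bmod m_0N,
\qquad
v_1\equiv\beta_1w_1+\beta_2w_2 \bmod m_1N
$$
with $0<\alpha_\nu<m_0$ and $0<\beta_\nu<m_1$; the coefficients are non-zero because the two-dimensional cones are regular. Consequently,
$$
\gamma_\nu \ \equiv \ \frac{\alpha_\nu}{m_0}+\frac{\beta_\nu}{m_1} \mod \ZZ .
$$
By Reminder~\ref{rem:terminal}, one of $\alpha_1=1$, $\alpha_2=1$, $\alpha_1+\alpha_2=m_0$ holds, and one of $\beta_1=1$, $\beta_2=1$, $\beta_1+\beta_2=m_1$ holds.

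Assume $\alpha_\nu=1$. Then $\alpha_\nu/m_0+\beta_\nu/m_1$ lies in $[\theta,1]$, whereas $0\le\gamma_\nu<\theta$. So $\gamma_\nu=0$, which means $\nu=2$, $m_0=m_1$ and $\beta_2=m_1-1$. Each of the three alternatives for $\beta$ now gives $\beta_1=1$. But then $\alpha_1/m_0+\beta_1/m_1$ lies in $[\theta,1]$ as well, contradicting $0<\gamma_1<\theta$.

Thus $\alpha_1+\alpha_2=m_0$, and $\gamma_1+\gamma_2\equiv(\beta_1+\beta_2)/m_1$. From $0<\gamma_1+\gamma_2<2/m_1$ we infer $\beta_1+\beta_2=m_1+1$. This violates all three alternatives for $\beta$.

\emph{Step 4: conclusion.} As $m_1=1$, the vectors $v_1,v_2,w_1,w_2$ form a basis. With $m:=m_0$ we have $b_1=b_0m$ and $b=\ell b_1$, so $b_0=1$. The bound on $c_1+c_2$ is $A\cdot R>0$. If $c_2=0$, then $v_0-c_1w_1\in mN$. Since $v_0,w_1$ span a regular cone, $m=1$, and thus $c_1=1$.
\end{proof}

The next statement is the key to bounding the Picard number. The relations it excludes are compatible with terminality and with $A\cdot R>0$. The contradiction comes from the edges of $B(L)$ that leave the triangle $\conv(p_0,p_1,p_2)$.

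\begin{proposition}\label{prop:noflip}
In Lemma~\ref{lem:birational}, we have $c_2=0$. In other words, the contraction of $R$ is not small.
\end{proposition}

\begin{proof}
Suppose $c_1,c_2\ge1$, so that $b\ge m\ge2$. Identify the affine hull of $B=B(L)$ with the solution set of
$$
x_0+mx_1+bx_2-c_1y_1-c_2y_2 \ = \ b .
$$
As $v_1,v_2,w_1,w_2$ is a basis, the lattice points are the integral solutions. On the edge of $B$ starting at $p_i$ along which $y_\nu$ grows, $x_i$ grows as well. The edge ends at a lattice point, so it contains the point $q_{i\nu}$ with
$$
x_i=l_i+1,\qquad y_\nu=b_i/c_\nu
$$
and the other three coordinates zero.

The edge starting at $p_0$ in the direction $\delta=(c_2,0,0;0,1)$ ends on a facet $x_j=0$, where $v_j$ is none of our five vectors. Regard $x_j$ as an affine function $\varphi$. It is integral on lattice points, non-negative on $B$ and positive at $p_0,p_1,p_2$, and it strictly decreases in the direction $\delta$.

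Consider the lattice point $o=(c_1+c_2-m,1,1;1,1)$, and let $\sigma$ be the maximal simplex belonging to $v_1,v_2,w_1,w_2$. Computing $L\cdot R(\sigma,j)$ at $o$ gives
$$
1-\varphi(o) \ = \ A\cdot R(\sigma,j) \ > \ 0 .
$$
Hence $\varphi(o)\le0$. With $t:=(m-c_1-c_2)/c_2\ge0$, the point
$$
z \ := \ o+t\delta \ = \ (0,1,1;\eta_1,\eta_2),
\qquad \eta_1=1,\quad \eta_2=1+t,
$$
therefore satisfies $\varphi(z)\le0$. Note that $c_1\eta_1+c_2\eta_2=m$.

First let $b\ge2m$ and set $\lambda:=m/b$. Then
$$
z=\lambda p_1+(1-\lambda)z',\qquad z':=\frac1{1-\lambda}\,(0,0,1;\eta_1,\eta_2).
$$
At $z'$ we have $c_1y_1+c_2y_2=m/(1-\lambda)\le b$. So $z'$ lies in $\conv(p_2,q_{21},q_{22})\subseteq B$. We obtain $\varphi(z)\ge\lambda\varphi(p_1)>0$, a contradiction.

As $m\mid b$, it remains to treat $b=m$. Then
$$
z \ = \ \sum_{i,\nu=1}^2\frac{c_\nu\eta_\nu}{2m}\,q_{i\nu}
$$
is a convex combination with positive coefficients. So $z\in B$, and $\varphi$ vanishes at $z$ and at these four points $q_{i\nu}$. They span the plane $x_0=0$, $x_1+x_2=2$. It follows that
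$$
\varphi=\kappa(2-x_1-x_2)+\mu x_0,
\qquad
v_j=-\kappa(v_1+v_2)+\mu v_0 .
$$
Here $\kappa=\varphi(p_2)$ is a positive integer, and $\mu$ is an integer because $v_0$ is primitive. The facets $x_0=0$ and $x_j=0$ meet in $z$, so $\{0,j\}$ is a simplex. Its regularity gives $\kappa=1$. Now $2+\mu b=\varphi(p_0)>0$ and $b\ge2$ force $\mu\ge0$. Then $\varphi$ does not decrease in the direction $\delta$, a contradiction.
\end{proof}

\section{Terminal Fano threefolds of higher Picard number}

We prove Theorem~\ref{thm:main} by treating the two cases of Theorem~\ref{thm:structure} in turn. Afterwards we verify and distinguish the resulting families. As before, $X$ is a terminal Fano threefold.

\begin{proposition}\label{prop:det}
If $A$ is ample and $X\subseteq Z$ is determinantal, then it is one of Numbers 1 to 19.
\end{proposition}

\begin{proof}
By Construction~\ref{constr:det}, $W$ is a terminal toric threefold and all $-K_W-\Delta_i$ are ample.

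Let $\rho(W)=1$. By~\cite{Ka}, $W$ is one of
\begin{gather*}
\PP^3,\quad \PP(1,1,1,2),\quad \PP(1,1,2,3),\quad \PP(1,2,3,5),\\
\PP(1,3,4,5),\quad \PP(2,3,5,7),\quad \PP(3,4,5,7),\quad \PP^3/\mu_5,
\end{gather*}
where $\mu_5$ acts with weights $1,2,3,4$. The degree of a Cartier class is a multiple of $1,2,6,30,60,210,420,5$, respectively. The degree of $-K_W$ is $4,5,7,11,13,17,19,4$, respectively. So only the first three spaces occur.

On $\PP(1,1,2,3)$ we get $s=1$ and Number~15. On $\PP(1,1,1,2)$, all entries are even and all $\Delta_i\le4$, which gives Numbers 11 to 14. On $\PP^3$, the condition is $\Delta_i\le3$. The cases $s=1$ and $s=3$ give Numbers 1 to 6 and 10. For $s=2$, write $M_{ki}=\xi_k+\zeta_i$ with $1\le \xi_1\le \xi_2$ and $0=\zeta_0\le \zeta_1\le \zeta_2$. The condition becomes $\xi_1+\xi_2+\zeta_1+\zeta_2\le3$, and its solutions are Numbers 7, 8 and 9.

Let $\rho(W)\ge2$. A general surface of class $\Delta_0$ in $W$ is smooth and has ample adjoint class. By Theorem~\ref{thm:structure}, it is determinantal. Thus $W=\PP(\OO(G_0)\oplus\OO(G_1))$ over a smooth toric surface $S$, where the $G_i$ and the $-K_S-G_i$ are ample. Moreover, $\Delta_0$ has degree one on the fibers. As it is a sum of $s$ ample Cartier classes, $s=1$.

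Apply Theorem~\ref{thm:structure} once more, to a general curve of class $G_0$ on $S$. Either $S=\PP^2$, or the curve is determinantal over $\PP^1$. In the latter case both entries have degree one, so $S=\PP^1\times\PP^1$; then $G_0=G_1=(1,1)$ and $W=(\PP^1)^3$. For $S=\PP^2$ we have $G_i\in\{1,2\}$, and $W$ is $\PP^1\times\PP^2$ or the blow-up $V$ of $\PP^3$ at a point.

The ample classes $M$ with $-K_W-M$ ample are $(1,1,1)$ on $(\PP^1)^3$, they are $(1,1)$ and $(1,2)$ on $\PP^1\times\PP^2$, and $-K_V/2$ on $V$. The first two varieties give Numbers 16 to 19. The last one gives $Z=\PP^1\times V$ with $L_1=(1,-K_V/2)$. This class has degree one on the fibers of $Z\to\PP^1\times\PP^2$, so we obtain Number~17 again.
\end{proof}

\begin{proposition}\label{prop:nondet}
If $A$ is ample, $\rho(Z)\ge2$ and $X\subseteq Z$ is not determinantal, then it is one of Numbers 20 to 28.
\end{proposition}

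\begin{proof}
By Theorem~\ref{thm:structure}, we have $s=1$ and $n=4$, and any two indices form a simplex. So every extremal relation has $|I|\ge3$. Since $|I|+|J|\le5$, Proposition~\ref{prop:noflip} gives $|J|\le1$. Then, by Reminder~\ref{rem:reid}, each index outside $I\cup J$ defines a ray of the fan of $Y$, and for $J=\emptyset$ any two of these rays span a cone.

As $r\ge6$, the variety $Y$ is not a point, and for $J=\emptyset$ it is not $\PP^1$. From $\dim Y=5-|I|-|J|$ we conclude $|I|=3$. Moreover, either $|J|=1$ and $Y=\PP^1$, or $J=\emptyset$ and $Y$ is a surface with three rays. In both cases $r=6$.

Thus $\rho(Z)=2$. Let $R,R'$ be the two normalized extremal relations. No $-D_i$ is nef, so each index lies in the positive part of one of them. We may therefore assume $I=\{0,1,2\}$ and $I'=\{3,4,5\}$.

\emph{Case 1: $J=J'=\emptyset$.} By Lemma~\ref{lem:fiber}, we have $v_0+v_1+v_2=0=v_3+v_4+v_5$, and $L$ has degrees $u,u'\in\{1,2\}$ on $R,R'$. The vertices of $B(L)$ for $\{1,2,3,4\}$ and $\{0,1,3,4\}$ differ by an integral linear form with values $u,0,0,0$ on $v_0,v_1,v_3,v_4$. Together with the three analogous forms, this shows
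$$
2N \ \subseteq \ N' \ := \ \ZZ v_0+\ZZ v_1+\ZZ v_3+\ZZ v_4 .
$$
Each non-zero class of $N'/2N'$ is represented by some $v_i$ or by $v_i+v_j$ with $i\in I$, $j\in I'$. These vectors are primitive in $N$, because all pairs of indices are regular simplices. So $N=N'$ and $Z=\PP^2\times\PP^2$. We obtain Numbers 20 to 22.

\emph{Case 2: $J\ne\emptyset$.} By Lemma~\ref{lem:birational} and Proposition~\ref{prop:noflip}, we may assume that $R$ is $v_0+v_1+bv_2=v_5$ with $L\cdot R=b$. Both $v_3$ and $v_4$ complete $v_0,v_1,v_2$ to a basis of $N$. Reading $R'$ modulo $v_0,v_1,v_2$ shows $R'_3=R'_4$.

Lemmas~\ref{lem:fiber} and~\ref{lem:birational} also apply to $R'$. So $R'$ is $v_3+v_4+v_5=0$ with $u'\in\{1,2\}$, or it is $v_3+v_4+b'v_5=v_i$ with $i\in I$ and $u'=b'$. In either case, $R,R'$ form a basis of the integral relations. Hence they are the rows of a degree matrix $Q$ for $\Cl(Z)=\ZZ^2$, and $L=(b,u')$.

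The simplex $\{0,1,3\}$ lies in two maximal simplices, and these cannot contain the index $2$. Thus $\{0,1,3,4\}$ is a simplex, and its vertex of $B(L)$ gives
$$
L \ = \ \alpha D_2+\beta D_5,\qquad \alpha,\beta\in\ZZ_{\ge1}.
$$
If $R'_2=0$, this means $\beta=u'/R'_5$ and $\beta=(\alpha-1)b$. For $J'=\emptyset$ we get $b\mid u'$. So $(b,u')$ is $(1,1)$, $(1,2)$ or $(2,2)$, which are Numbers 23 to 25. For $J'\ne\emptyset$ we get $\beta=1$ and $b=1$, and we can permute $v_0,v_1,v_2$ to achieve $R'_2=-1$.

We are left with
$$
Q=\begin{bmatrix}1&1&b&0&0&-1\\0&0&-1&1&1&b'\end{bmatrix},
\qquad L=(b,b'),
$$
where we may assume $b\ge b'$ by symmetry. The equations $\alpha b-\beta=b$ and $\beta b'-\alpha=b'$ yield
$$
(\alpha-1)(bb'-1) \ = \ b'+1 .
$$
Hence $(b,b')$ is $(2,1)$, $(3,1)$ or $(2,2)$. These are Numbers 26 to 28.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $\rho(Z)=\rho(X)\ge2$, and $A$ is ample by Proposition~\ref{prop:nef}. Propositions~\ref{prop:det} and~\ref{prop:nondet} show that $X$ occurs in the list.

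Conversely, Construction~\ref{constr:det} shows that Numbers 1 to 19 define terminal Fano threefolds with ample $A$ and with the same singularities as $W$.

For Numbers 20 to 28, let $Z$ have degree matrix $Q$ and the positive quadrant as its nef cone. Its maximal simplices are the complements of the pairs $\{i,j\}$ with $i\le2<j$. For each such pair, $L$ is an integral combination of $D_i$ and $D_j$, so $L$ is Cartier. Both $L$ and $A$ lie in the interior of the quadrant and thus are ample.

For Numbers 20 to 24, the variety $Z$ is smooth. For the others, recall that the multiplicity of a simplex is the index of the subgroup of $\Cl(Z)$ generated by the complementary columns of $Q$. So the only non-regular simplices with at most three elements are $\{0,1,5\}$ and, for Number 28, also $\{2,3,4\}$. From $v_0+v_1+bv_2=v_5$ we see that the first is of type $\frac1b(1,1,-1)$, hence terminal. On the corresponding curve, $g$ is $T_2$ times a general form in $T_3,T_4$. This form has degree two for Numbers 25 to 27 and degree three for Number 28. The simplex $\{2,3,4\}$ is symmetric to the first one. This proves terminality and gives the listed singular points.

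The degree $-K_X^3$ is the toric intersection number $A^3\cdot L_1\cdots L_s$. For determinantal $X$ with $s=1$ it equals
$$
-K_W^3+(3K_W+M_{10}+M_{11})\cdot M_{10}\cdot M_{11}.
$$
For Numbers 7, 9, 10, 14 and 20 to 22, the variety $Z$ is a product. For Number~8 it is the blow-up of $\PP^5$ along a line. For Numbers 23 to 28 one uses $D_0D_1D_2=D_3D_4D_5=0$ and $D_0D_1D_3D_4=1/\det(D_2,D_5)$. By Kawamata--Viehweg vanishing and the orbifold Riemann--Roch formula~\cite{Re2},
$$
h^0(-K_X) \ = \ -\frac{K_X^3}2+3-\frac{n_2}4-\frac{n_3}3,
$$
where $n_m$ is the number of points of type $\frac1m(1,1,-1)$.

Picard number and $-K_X^3$ separate all families except Numbers 2 and 23. The two extremal contractions of Number~2 are birational, onto $\PP^3$ and onto a quadric, whereas Number~23 is fibered over $\PP^2$.
\end{proof}

An ample hypersurface can have a larger nef cone than its ambient variety, as Hassett, Lin and Wang observed~\cite{HLW}. We finish with an instance of this phenomenon showing that Theorem~\ref{thm:main} fails without the assumption on $A$.

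\begin{example}\label{ex:exotic}
Let $Z$ be the blow-up of $\PP(1,2,2,3,3)$ at the smooth point $[1,0,0,0,0]$. Write $E$ for the exceptional divisor and $H$ for the pullback of the class of degree one. The variables $T_0,\ldots,T_5$ have degrees
$$
H,\quad 2H-E,\quad 2H-E,\quad 3H-E,\quad 3H-E,\quad E,
$$
and the nef cone of $Z$ is spanned by $H$ and $3H-E$. So $L=6H-E$ is an ample Cartier class, and $A=5H-2E=2(3H-E)-H$ is not nef.

Let $X$ be general of class $L$. The non-regular cones of dimension at most three are of types $\frac12(1,1,1)$ and $\frac13(1,2,2)$, so $X$ is terminal. On $X$ we have $H^3=1/6$, $E^3=1$ and $H\cdot E=0$. A curve on $X$ that is negative on $2H-E$ lies in $D_1$ and in $D_2$. Hence it equals the irreducible curve $\Gamma=X\cap D_1\cap D_2$. However,
$$
(2H-E)\cdot\Gamma \ = \ (2H-E)^3 \ = \ \tfrac13 .
$$
Thus $2H-E$ is nef on $X$, and $-K_X=2(2H-E)+H$ lies in the interior of the two-dimensional nef cone. So $X$ is a terminal Fano threefold of Picard number two. Its degree $-K_X^3=77/6$ does not occur in Theorem~\ref{thm:main}.
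\end{example}

\begin{thebibliography}{99}

\bibitem{Ba} V.~Batyrev, \emph{On the classification of smooth projective toric varieties}, Tohoku Math. J. 43 (1991).

\bibitem{BK} V.~Batyrev, M.~Kreuzer, \emph{Conifold degenerations of Fano 3-folds as hypersurfaces in toric varieties}, arXiv:1203.6058.

\bibitem{BM} A.~B\"auerle, C.~Mauz, \emph{On locally factorial Fano fourfolds of Picard number two}, arXiv:2402.07169.

\bibitem{Ca1} C.~Casagrande, \emph{Contractible classes in toric varieties}, Math. Z. 243 (2003).

\bibitem{Ca2} C.~Casagrande, \emph{The number of vertices of a Fano polytope}, Ann. Inst. Fourier 56 (2006).

\bibitem{CCGK} T.~Coates, A.~Corti, S.~Galkin, A.~Kasprzyk, \emph{Quantum periods for 3-dimensional Fano manifolds}, Geom. Topol. 20 (2016).

\bibitem{CKP} T.~Coates, A.~Kasprzyk, T.~Prince, \emph{Four-dimensional Fano toric complete intersections}, arXiv:1409.5030.

\bibitem{CLS} D.~Cox, J.~Little, H.~Schenck, \emph{Toric varieties}, Grad. Stud. Math. 124, Amer. Math. Soc., 2011.

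\bibitem{Fu} O.~Fujino, \emph{Notes on toric varieties from Mori theoretic viewpoint}, Tohoku Math. J. 55 (2003).

\bibitem{FS} O.~Fujino, H.~Sato, \emph{Toric Fano contractions associated to long extremal rays}, arXiv:1804.05302.

\bibitem{FSTU} O.~Fujino, H.~Sato, Y.~Takano, H.~Uehara, \emph{Three-dimensional terminal toric flips}, Cent. Eur. J. Math. 7 (2009).

\bibitem{FL} W.~Fulton, R.~Lazarsfeld, \emph{On the connectedness of degeneracy loci and special divisors}, Acta Math. 146 (1981).

\bibitem{Gh} M.~Ghirlanda, \emph{Calabi--Yau complete intersections in fake weighted projective spaces}, arXiv:2602.13057.

\bibitem{HLW} B.~Hassett, H.-W.~Lin, C.-L.~Wang, \emph{The weak Lefschetz principle is false for ample cones}, Asian J. Math. 6 (2002).

\bibitem{HLM} J.~Hausen, A.~Laface, C.~Mauz, \emph{On smooth Fano fourfolds of Picard number two}, arXiv:1907.08000.

\bibitem{HMW} J.~Hausen, C.~Mauz, M.~Wrobel, \emph{The anticanonical complex for non-degenerate toric complete intersections}, arXiv:2006.04723.

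\bibitem{HW} J.~Hausen, P.~Wei\ss, \emph{On Gorenstein Fano toric complete intersections}, arXiv:2510.11591.

\bibitem{Ka} A.~Kasprzyk, \emph{Toric Fano three-folds with terminal singularities}, Tohoku Math. J. 58 (2006).

\bibitem{Kh} A.~Khovanskii, \emph{Newton polyhedra and toroidal varieties}, Funct. Anal. Appl. 11 (1977).

\bibitem{MM} S.~Mori, S.~Mukai, \emph{Classification of Fano 3-folds with $B_2\ge2$}, Manuscripta Math. 36 (1981); erratum, ibid. 110 (2003).

\bibitem{MS} D.~Morrison, G.~Stevens, \emph{Terminal quotient singularities in dimensions three and four}, Proc. Amer. Math. Soc. 90 (1984).

\bibitem{RS} G.~V.~Ravindra, V.~Srinivas, \emph{The Grothendieck--Lefschetz theorem for normal projective varieties}, J. Algebraic Geom. 15 (2006).

\bibitem{Re1} M.~Reid, \emph{Decomposition of toric morphisms}, Arithmetic and geometry II, Progr. Math. 36, Birkh\"auser, 1983.

\bibitem{Re2} M.~Reid, \emph{Young person's guide to canonical singularities}, Proc. Sympos. Pure Math. 46, Amer. Math. Soc., 1987.

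\end{thebibliography}

\end{document}
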